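\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\sO{\mathscr{O}}\def\bI{\mathbf{I}}
\def\inner#1#2{\langle#1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ceresa cycles of Fermat curves]
{A short proof of Otsubo's theorem on the Ceresa cycles of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otsubo gave hypergeometric criteria for the Ceresa cycles $W_k-W_k^-$ of the
Fermat curve of degree $N$ to be non-zero, or of infinite order, modulo
algebraic equivalence. We derive them, with the same constants, from Stokes'
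theorem and the translates of two arcs on the curve. As a supplement, we show
without a computer that $W_1-W_1^-$ is algebraically non-trivial for every
$N\ge100$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g\ge3$, embedded in its
Jacobian $A$ by means of a base point. The sums of $k$ points of $X$ form a
subvariety $W_k\subset A$. Write $W_k^-$ for its image under $-1$. The Ceresa
cycle $W_k-W_k^-$ is homologous to zero, and its class modulo algebraic
equivalence is independent of the base point. For very general $X$ and
$1\le k\le g-2$, this class is non-zero \cite{ceresa}.

Harris \cite{harris-1} expressed the Abel--Jacobi image of $W_1-W_1^-$ by
iterated integrals, and so obtained the first explicit non-trivial example, the
Fermat quartic \cite{harris-2}. Bloch \cite{bloch} proved that this example has
infinite order. Tadokoro \cite{tadokoro-1,tadokoro-2} treated the Klein quartic
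and the Fermat sextic, and recognized the integrals as values of ${}_3F_2$.
Otsubo then dealt with all degrees and dimensions. Put
\[
F(s)=\frac{\Gamma(1-s)^4}{\Gamma(1-2s)^2}\
{}_3F_2\left({s,\,s,\,1-2s\atop 1,\,1};1\right).
\]

\begin{theorem}[Otsubo \cite{otsubo}]\label{main}
Let $X$ be the curve $x^N+y^N=1$, where $N\ge4$, so that $g=(N-1)(N-2)/2$.
Let $1\le k\le g-2$ and $S=\{h\in\Z\mid 0<h<N/2,\ (h,N)=1\}$.
\begin{enumerate}
\item If $F(h/N)\notin\Q(\mu_N)$ for some $h\in S$, then $W_k-W_k^-$ has
infinite order modulo algebraic equivalence.
\item If $k!\cdot2N^{2k}\sum_{h\in S}F(h/N)\notin\Z$, then $k!(W_k-W_k^-)$ is
not algebraically trivial.
\end{enumerate}
\end{theorem}

Otsubo's statement adds that the hypothesis of (ii) holds for $k=1$,
$N\le1000$, and for all $k$ when $N\le8$. This is a machine evaluation of
finitely many explicit real numbers \cite[\S5.3]{otsubo}. It applies unchanged
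here, and we quote it without having repeated it. Our purpose is to give a short
proof of (i) and (ii) which uses no result of \cite{otsubo}.

The original proof, surveyed in \cite{tadokoro-3}, rests on the theorem of Harris
and Pulte \cite{pulte}, which relates the Ceresa cycle to the mixed Hodge
structure of the fundamental group. It continues with Rohrlich's generator of
$H_1(X,\Z)$, the cup products of the normalized eigenforms, the iterated
integrals along $N^2$ based loops, and transformation formulas for ${}_3F_2$. The
later results modulo rational equivalence \cite{e-m,nemoto} also start from the
Harris--Pulte theorem.

Three observations make these steps unnecessary. First, the case of Harris'
formula that we need follows from two applications of Stokes' theorem. In this
form it accepts a cycle written as a combination of arcs, so no paths have to be
composed. Secondly, we define our cohomology classes as the duals of character
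sums of translates of two arcs. Their integrality is then automatic, and both the
Abel--Jacobi image and the cup products are sums of $N^2$ equal terms. Thirdly,
one substitution identifies the remaining double integral with $F$. From
\cite{otsubo} we keep the use of cyclotomic coefficients, the characters
$(1,1)$, $(1,-2)$, $(-2,1)$, and the idea of the reduction to $k=1$.

The same argument gives an integrality condition finer than (ii). For $k=1$ and
$N\ge100$, it yields the conclusion of (ii) with no machine computation.

\begin{theorem}\label{large}
For the Fermat curve of any degree $N\ge100$, the cycle $W_1-W_1^-$ is not
algebraically trivial.
\end{theorem}

To our knowledge this is new for $N>1000$. Together with the table for $N<100$
printed in \cite{otsubo}, it covers every $N\ge4$.

We prove Harris' formula in \S2 and pass to general $k$ in \S3. Both results are
applied to the Fermat curve in \S4, and the proof of Theorem \ref{main} ends in
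\S5.1. The estimates in \S5.2 serve only for Theorem \ref{large}.

\section{Abel--Jacobi maps and iterated integrals}

In this section and the next, the curve $X$ is arbitrary. We fix our conventions
and then compute the Abel--Jacobi image of $W_1-W_1^-$.

\subsection{Abel--Jacobi maps}
Let $V$ be a finite product of copies of $\C$, and let $\sO\subset V$ be a
subring. Differential forms take values in $V$, and chains are smooth singular
chains. A closed form is called \emph{integral} if its periods lie in $\sO$. We
identify harmonic $1$-forms on $X$ with translation-invariant $1$-forms on $A$,
and put $\inner{\alpha}{\beta}=\int_X\alpha\wedge\beta$. Wedge products of
integral forms on $A$ are integral.

The \emph{dual} of a $1$-cycle $\gamma$ on $X$ with coefficients in $\sO$ is the
harmonic form $\eta$ such that $\inner{\eta}{\beta}=\int_\gamma\beta$ for all
closed $\beta$. By Poincar\'e duality $\eta$ is integral, and the pairing of two
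duals is the intersection number of the cycles.

Let $Z$ be a homologically trivial algebraic $k$-cycle on $A$. Write
$Z=\partial C$, where $C$ is a chain with integer coefficients. The Abel--Jacobi
image of $Z$, evaluated at an integral invariant $(2k+1)$-form $\Omega$, is
\[
\Phi_k(Z)(\Omega)=\int_C\Omega\ \in V/\sO .
\]
It is independent of $C$ and additive in $Z$. We use the standard criterion of
Griffiths \cite{griffiths}:
\begin{equation}\label{griffiths}
Z\text{ algebraically trivial and }\Omega\text{ of type }(k+2,k-1)
\ \Longrightarrow\ \Phi_k(Z)(\Omega)=0 .
\end{equation}
Indeed, such a $Z$ bounds inside an algebraic subset of dimension $k+1$, and
$\Omega$ restricts to zero there.

\subsection{Harris' formula}
We begin with a form of the classical comparison between wedge and cup products
(cf.\ \cite{gugenheim}). Let $\alpha$ be an integral $1$-form on $A$. For each
$v\in A$, choose a path from $0$ to $v$ and let $u(v)$ be the integral of
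$\alpha$ along it. For a path $e$, the element
\[
c(e)=u(e(0))+\int_e\alpha-u(e(1))
\]
is a period of $\alpha$. Thus $c$ is a $1$-cocycle with values in $\sO$. The cap
product
\[
[v_0,\dots,v_n]\cap c=c([v_0,v_1])\,[v_1,\dots,v_n]
\]
preserves $\sO$-chains and satisfies $\partial(C\cap c)=-(\partial C)\cap c$.

For a simplex $\sigma=[v_0,\dots,v_n]$, let $u_\sigma$ be the primitive of
$\sigma^*\alpha$ with value $u(v_0)$ at the first vertex. Given a closed $n$-form
$\beta$, define an $n$-cochain by $I(\sigma)=\int u_\sigma\,\sigma^*\beta$.

\begin{lemma}\label{stokes}
For any $(n+1)$-chain $C$ with coefficients in $\sO$,
\[
\int_C\alpha\wedge\beta=I(\partial C)+\int_{C\cap c}\beta .
\]
\end{lemma}

\begin{proof}
Apply Stokes' theorem to $u_\sigma\,\sigma^*\beta$ on an $(n+1)$-simplex
$\sigma$. On a face $\sigma'$ containing the first vertex,
$u_\sigma=u_{\sigma'}$. On the remaining face,
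$u_\sigma=u_{\sigma'}+c([v_0,v_1])$.
\end{proof}

For a path $e$ with $e^*\omega_i=f_i(t)\,dt$, the iterated integral is
\[
\int_e\omega_1\omega_2=\iint_{0<t_1<t_2<1}f_1(t_1)f_2(t_2)\,dt_1\,dt_2 .
\]
The next proposition is a variant of the formula of \cite{harris-1}. The idea of
cutting along the cycle dual to one of the forms is also due to Harris.

\begin{proposition}\label{harris}
Let $P\subset X$ be a finite set containing the base point. Let
$\omega_1,\omega_2$ be holomorphic $1$-forms whose integrals along all paths in
$X$ with ends in $P$ lie in $\sO$. Let $\gamma=\sum n_e\,e$ be a cycle, where
$n_e\in\sO$ and each $e$ is a path in $X$ with ends in $P$, and let $\eta$ be its
dual. Then
\[
\Phi_1(W_1-W_1^-)(\eta\wedge\omega_1\wedge\omega_2)
=-2\sum n_e\int_e\omega_1\omega_2\quad\text{in }V/\sO .
\]
\end{proposition}

\begin{proof}
Choose $C$ with $\partial C=X-X^-$, and first take $\alpha=\eta$. For an
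invariant $1$-form $\beta$, Lemma \ref{stokes} applied to the cycles $X$ and
$X^-$ gives
\[
\int_{X\cap c}\beta=\int_{X^-\cap c}\beta=\inner{\eta}{\beta}
=\int_\gamma\beta=-\int_{\gamma^-}\beta .
\]
So, with coefficients in $\sO$, the cycle $X\cap c$ is homologous to $\gamma$ in
$X$, and $X^-\cap c$ is homologous to $-\gamma^-$ in $X^-$. Adding suitable
$\sO$-chains in $X$ and $X^-$ to $C\cap c$, we obtain a $2$-chain $D$ with
$\partial D=-\gamma-\gamma^-$. The holomorphic $2$-form $\omega_1\wedge\omega_2$
vanishes on both curves. Hence the lemma, with $\beta=\omega_1\wedge\omega_2$,
gives
\[
\int_C\eta\wedge\omega_1\wedge\omega_2=\int_{C\cap c}\omega_1\wedge\omega_2
=\int_D\omega_1\wedge\omega_2 .
\]

Now take $\alpha=\omega_1$ and $\beta=\omega_2$. With the corresponding $u$, $c$
and $I$,
\[
\int_D\omega_1\wedge\omega_2=-I(\gamma+\gamma^-)+\int_{D\cap c}\omega_2 .
\]
Since $H_1(X,\Z)=H_1(A,\Z)$, the integrals of $\omega_1$ and $\omega_2$ along
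paths in $A$ from $0$ to $P\cup P^-$ lie in $\sO$. The boundary of $D\cap c$ is
supported on $P\cup P^-$. So $D\cap c$ differs from an $\sO$-cycle by an
$\sO$-combination of such paths, and the last integral lies in $\sO$. Also
$u(P\cup P^-)\subset\sO$, so each path $e$ of $\gamma$ or $\gamma^-$ satisfies
\[
I(e)=u(e(0))\int_e\omega_2+\int_e\omega_1\omega_2
\equiv\int_e\omega_1\omega_2\pmod{\sO}.
\]
Finally, $\int_{e^-}\omega_1\omega_2=\int_e\omega_1\omega_2$, because $-1$
changes the sign of both forms.
\end{proof}

\section{Reduction to $k=1$}

We need only a special case of Otsubo's reduction, and it follows directly from
Fubini's theorem.

\begin{proposition}\label{reduction}
Let $1\le k\le g-2$, and let $\varphi_1,\dots,\varphi_{2k+1}$ be integral
harmonic $1$-forms. Suppose that $\inner{\varphi_i}{\varphi_j}=0$ for all $i<j$
other than $(i,j)=(2l,2l+1)$, $2\le l\le k$. Then
\begin{multline*}
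k!\,\Phi_k(W_k-W_k^-)(\varphi_1\wedge\dots\wedge\varphi_{2k+1})\\
=k!\prod_{l=2}^k\inner{\varphi_{2l}}{\varphi_{2l+1}}\cdot
\Phi_1(W_1-W_1^-)(\varphi_1\wedge\varphi_2\wedge\varphi_3).
\end{multline*}
\end{proposition}

\begin{proof}
Let $\partial C=X-X^-$. The sum of the $k$ chains
$X^i\times C\times(X^-)^{k-1-i}$, $0\le i<k$, has boundary $X^k-(X^-)^k$. The
addition $\mu\colon A^k\to A$ pushes this boundary to $k!(W_k-W_k^-)$.

Expand $\mu^*(\varphi_1\wedge\dots\wedge\varphi_{2k+1})$ using
$\mu^*\varphi=\sum_j\mathrm{pr}_j^*\varphi$, and integrate over one of the $k$
chains. A term can contribute only if it puts one of the pairs
$\varphi_{2l}\wedge\varphi_{2l+1}$, $l\ge2$, on each of the $k-1$ curve factors.
There are $(k-1)!$ such terms, and each contributes
$\prod_l\inner{\varphi_{2l}}{\varphi_{2l+1}}
\int_C\varphi_1\wedge\varphi_2\wedge\varphi_3$.
\end{proof}

\section{Fermat curve}

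From now on $X$, $k$ and $S$ are as in Theorem \ref{main}, and the base point is
$(0,1)$. We construct the forms to which the two propositions will be applied.

\subsection{Two arcs}
Put $\zeta=e^{2\pi i/N}$, and take
\[
V=\C^S,\qquad \xi=(\zeta^h)_{h\in S},\qquad \sO=\Z[\xi].
\]
The group $G=\mu_N\times\mu_N$ acts on $X$ by scaling the coordinates, with
quotient map $t=x^N\colon X\to\mathbb{P}^1$. Define characters
$\chi^{a,b}\colon G\to\sO^*$ by $\chi^{a,b}(\zeta^p,\zeta^q)=\xi^{ap+bq}$. The
set
\[
\bI=\{\chi^{a,b}\mid a,\ b,\ a+b\not\equiv0\bmod N\}
\]
consists of $g$ pairs $\{\chi,\chi^{-1}\}$.

The usual basis of the holomorphic differentials on the smooth plane curve $X$ is
\begin{equation}\label{basis}
x^{a-1}y^{b-N}dx\qquad(a,b>0,\ a+b<N),
\end{equation}
and $(\zeta^p,\zeta^q)$ multiplies this form by $\zeta^{ap+bq}$. These forms and
their conjugates have $2g$ distinct characters. Hence every $\C$-valued harmonic
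eigenform is a multiple of one of them, and eigenforms with inverse characters
have opposite Hodge types.

Let $\delta$ and $\delta'$ be the arcs traced by $(t^{1/N},(1-t)^{1/N})$, with
principal branches, for $0\le t\le1$ and for $\operatorname{Re}t=1/2$
respectively. Thus $\delta$ runs from $(0,1)$ to $(1,0)$, and $\delta'$ joins two
points at infinity. They cross once, transversally, over $t=1/2$. We orient
$\delta'$ so that the crossing is positive. For $\chi\in\bI$, put
\[
\gamma_\chi=\sum_{\tau\in G}\chi(\tau)\,\tau\delta,\qquad
\gamma'_\chi=\sum_{\tau\in G}\chi(\tau)^{-1}\,\tau\delta' .
\]

\begin{lemma}\label{arcs}
The chains $\gamma_\chi$ and $\gamma'_\chi$ are cycles. Their duals $\eta_\chi$
and $\eta'_\chi$ are eigenforms with characters $\chi$ and $\chi^{-1}$, and
$\inner{\eta_\chi}{\eta'_\chi}=N^2$.
\end{lemma}

\begin{proof}
Each end of $\delta$ or $\delta'$ is fixed by one of $(\zeta,1)$, $(1,\zeta)$,
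$(\zeta,\zeta)$. The sum of $\chi^{\pm1}$ over the group generated by any one of
these is zero, so the boundaries vanish. From
$\tau^{-1}\gamma_\chi=\chi(\tau)\gamma_\chi$ we get
$\tau^*\eta_\chi=\chi(\tau)\eta_\chi$, and likewise for $\eta'_\chi$. As $G$ acts
freely over $t=1/2$, the arc $\tau\delta$ meets $\tau'\delta'$ only when
$\tau=\tau'$. The intersection number is therefore
$\sum_\tau\chi(\tau)\chi(\tau)^{-1}=N^2$.
\end{proof}

\subsection{The Abel--Jacobi image}
Define holomorphic $V$-valued forms $\omega_1$ and $\omega_2$ as follows. Their
$h$-components are the forms \eqref{basis} with $(a,b)=(h,N-2h)$ and $(N-2h,h)$
respectively, scaled to have integral $1$ along $\delta$. The characters of
$\omega_1$ and $\omega_2$ are $\chi^{1,-2}$ and $\chi^{-2,1}$.

\begin{theorem}\label{integrality}
If $m\,k!(W_k-W_k^-)$ is algebraically trivial for an integer $m$, then
\[
2m\,k!\,N^{2k}\int_\delta\omega_1\omega_2\in\sO .
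\]
\end{theorem}

\begin{proof}
The arcs $\tau\delta$ are the edges of the graph $t^{-1}[0,1]$, whose vertex set
is $P=t^{-1}\{0,1\}$. The complement of this graph is a disjoint union of discs,
since it covers the disc $\mathbb{P}^1-[0,1]$ with branching only over $\infty$.
So every path with ends in $P$ is homotopic to an edge path. Each
$\int_{\tau\delta}\omega_i$ is a power of $\xi$, so $\omega_1$ and $\omega_2$
satisfy the hypothesis of Proposition \ref{harris}.

Let $\psi=\chi^{1,1}$. The $h$-component of $\eta_\psi$ has the same character as
the form \eqref{basis} with $a=b=h$, so $\eta_\psi$ is holomorphic. Since
$\psi\,\chi^{1,-2}\chi^{-2,1}=1$, Proposition \ref{harris} gives
\begin{equation}\label{value}
\Phi_1(W_1-W_1^-)(\eta_\psi\wedge\omega_1\wedge\omega_2)
=-2\sum_{\tau\in G}\psi(\tau)\int_{\tau\delta}\omega_1\omega_2
=-2N^2\int_\delta\omega_1\omega_2 .
\end{equation}

At least $g-3\ge k-1$ of the pairs in $\bI$ contain none of $\psi$,
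$\chi^{1,-2}$, $\chi^{-2,1}$. Choose $\chi_2,\dots,\chi_k$ from distinct such
pairs, and put
\[
\Omega=\eta_\psi\wedge\omega_1\wedge\omega_2\wedge
\bigwedge_{l=2}^k(\eta_{\chi_l}\wedge\eta'_{\chi_l}).
\]
This form is integral and has type $(k+2,k-1)$. Two eigenforms are orthogonal
unless their characters are inverse, so Proposition \ref{reduction} applies.
With Lemma \ref{arcs} and \eqref{value}, it gives
\[
k!\,\Phi_k(W_k-W_k^-)(\Omega)=-2\,k!\,N^{2k}\int_\delta\omega_1\omega_2 .
\]
Multiply by $m$ and use \eqref{griffiths}.
\end{proof}

\begin{remark}\label{all-h}
For $k=1$, Theorem \ref{integrality} remains true when $S$ is replaced by the set
of \emph{all} integers $0<h<N/2$. In that case only \eqref{value} and
\eqref{griffiths} are needed. They require that $\gamma_\psi$ be a cycle and that
$\eta_\psi,\omega_1,\omega_2$ be holomorphic, and both facts follow from $0<2h<N$
alone.
\end{remark}

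\section{Hypergeometric values}

We evaluate the iterated integral and finish the proof of Theorem \ref{main}.
After that we turn to large degrees.

\subsection{The iterated integral as a value of ${}_3F_2$}
With $(a)_n=\Gamma(a+n)/\Gamma(a)$, the hypergeometric factor of $F(s)$ is
\[
H(s)=\sum_{n\ge0}\frac{(s)_n^2\,(1-2s)_n}{n!^3}.
\]
Let $B$ denote the Beta function. The substitution below is of a classical kind
(cf.\ \cite{dixon}).

\begin{lemma}\label{hyper}
The $h$-component of $\int_\delta\omega_1\omega_2$ is $F(h/N)$.
\end{lemma}

\begin{proof}
Put $s=h/N$. Along $\delta$, the two forms are $t^{s-1}(1-t)^{-2s}dt$ and
$t^{-2s}(1-t)^{s-1}dt$, each divided by $B(s,1-2s)$. With $u=t_1$ and $v=1-t_2$,
the component in question is $J/B(s,1-2s)^2$, where
\[
J=\iint_{u,v>0,\ u+v<1}(uv)^{s-1}\bigl((1-u)(1-v)\bigr)^{-2s}\,du\,dv .
\]
The substitution $p=u/(1-v)$, $q=v/(1-u)$ maps the triangle bijectively onto the
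open unit square, and
\[
u=\frac{p(1-q)}{1-pq},\qquad v=\frac{q(1-p)}{1-pq},\qquad
du\,dv=\frac{(1-p)(1-q)}{(1-pq)^3}\,dp\,dq .
\]
The binomial series of $(1-pq)^{2s-1}$ has positive terms, so
\begin{align*}
J&=\int_0^1\!\!\int_0^1(pq)^{s-1}\bigl((1-p)(1-q)\bigr)^{-s}(1-pq)^{2s-1}\,dp\,dq\\
&=\sum_{n\ge0}\frac{(1-2s)_n}{n!}B(s+n,1-s)^2=\Gamma(s)^2\,\Gamma(1-s)^2H(s).
\end{align*}
Dividing by $B(s,1-2s)^2$ gives $F(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $m\,k!(W_k-W_k^-)$ is algebraically trivial for some $m\ge1$. By
Theorem \ref{integrality} and Lemma \ref{hyper}, there is a polynomial
$R\in\Z[T]$ such that
\begin{equation}\label{poly}
2m\,k!\,N^{2k}F(h/N)=R(\zeta^h)\qquad\text{for all }h\in S .
\end{equation}
Thus every $F(h/N)$ lies in $\Q(\mu_N)$, which proves (i). Moreover $R(\zeta)$ is
real, so it is an algebraic integer of the field $\Q(\mu_N)\cap\R$. The
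embeddings of this field are given by $\zeta\mapsto\zeta^h$, $h\in S$. Hence
$\sum_{h\in S}R(\zeta^h)\in\Z$, and the case $m=1$ proves (ii).
\end{proof}

\subsection{Large degrees}
Condition \eqref{poly} forces certain combinations of Fourier coefficients of $F$
to be integers. We show that one of them is small but not zero. Let $f$ be the
even function of period $1$ that equals $F$ on $[0,\frac12]$. Its Fourier
coefficients are $c_l=2\int_0^{1/2}F(s)\cos(2\pi ls)\,ds$.

\begin{lemma}\label{fourier}
For $|l|\ge25$, we have $0.4<l^4|c_l|<2.4$.
\end{lemma}

\begin{proof}
Write $F=E^2H$, where
\[
E(s)=\Gamma(1-s)^2/\Gamma(1-2s)=(1-2s)B(1-s,1-s).
\]
Both $E$ and $H$ are holomorphic for $\operatorname{Re}s<1$.

We first bound $F$ at complex $s$ within distance $\frac14$ of $[0,\frac12]$. Put
$\sigma=1-\operatorname{Re}s$. Then $|1-2s|\le2\sigma$, and
$B(\sigma,\sigma)\le2/\sigma$ by the log-convexity of $\Gamma$. So $|E(s)|\le4$.
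By the inequality of arithmetic and geometric means and
$|s-\frac13|\le\frac7{12}$, the ratio of the $n$-th term of $H$ to the preceding
one has modulus
\[
\frac{|n-1+s|^2\,|n-2s|}{n^3}
\le\frac{\bigl((n-\frac23)^2+2|s-\frac13|^2\bigr)^{3/2}}{n^3}
\le\Bigl(1-\frac4{3n}+\frac9{8n^2}\Bigr)^{3/2}.
\]
This is less than $1$ for $n=1$. For $n\ge2$ it is at most $n/(n+2)$, because
$w^{-2}\bigl((1+2w)^{-2/3}-1+\frac43w\bigr)$ decreases for $w>0$ and exceeds
$\frac98$ at $w=\frac12$. Hence $|H(s)|\le1+\sum_{n\ge1}6/((n+1)(n+2))=4$. Thus
$|F(s)|\le64$, and Cauchy's estimate gives
\[
|F^{(r)}|\le64\cdot4^r\,r!\quad\text{on }[0,\tfrac12].
\]

Next we expand at the two ends. Put $z_r=\sum_{n\ge1}n^{-r}$ and
$\kappa=\sum_{n\ge1}(\frac12)_n^2/(n\cdot n!^2)$. Then
\begin{align*}
E(s)&=1-z_2s^2-2z_3s^3+\cdots,& E(\tfrac12-s)&=2\pi s\,(1-4s\log2+\cdots),\\
H(s)&=1+z_2s^2-2z_3s^3+\cdots,& H(\tfrac12-s)&=1+2\kappa s+\cdots.
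\end{align*}
Wallis' inequalities $1/(4n)\le(\frac12)_n^2/n!^2\le1/(\pi n)$ give
$\pi^2/24\le\kappa\le\pi/6$. It follows that $F'(0)=F'(\frac12)=0$ and
\[
|F'''(0)|=36z_3<44,\qquad 1065<F'''(\tfrac12)=48\pi^2(4\log2-\kappa)<1119 .
\]

Finally, put $\lambda=2\pi|l|>157$. Nine integrations by parts give
\[
8\pi^4l^4c_l=F'''(0)-(-1)^lF'''(\tfrac12)+\rho,
\]
where
\[
|\rho|\le64\left(\frac{2\cdot4^5\,5!}{\lambda^2}+\frac{2\cdot4^7\,7!}{\lambda^4}
+\frac{4^9\,9!}{2\lambda^5}\right)<690 .
\]
So $331<8\pi^4l^4|c_l|<1853$. Since $779<8\pi^4<780$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose that $W_1-W_1^-$ is algebraically trivial. By Remark \ref{all-h}, Lemma
\ref{hyper} and complex conjugation, there is $R\in\Z[T]$ with
$2N^2f(h/N)=R(\zeta^h)$ whenever $2h\not\equiv0\bmod N$. Put
$j=\lceil N/4\rceil$, and choose $j'\equiv j\bmod2$ with $|j'-N/2|\le1$. The
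Fourier series of $f$ converges absolutely, so
\[
\Delta:=\frac1N\sum_{h\bmod N}f(h/N)\,(\zeta^{-hj}-\zeta^{-hj'})
=\sum_{l\equiv j\ (N)}c_l-\sum_{l\equiv j'\ (N)}c_l .
\]
The factor $\zeta^{-hj}-\zeta^{-hj'}$ vanishes when $2h\equiv0$. We may therefore
replace $2N^2f(h/N)$ by $R(\zeta^h)$ in every term, and we find
$2N^2\Delta\in\Z$.

Since $N\ge100$, we have $0.25\le j/N\le0.2575$ and $0.49\le j'/N\le0.51$. Hence
every $l$ in the two sums satisfies $|l|\ge25$, and
\[
227<(N/j)^4\le256,\qquad \sum_{l\equiv j,\ l\ne j}(N/l)^4<4,\qquad
\sum_{l\equiv j'}(N/l)^4<33 .
\]
Lemma \ref{fourier} now gives
\[
0<0.4\cdot227-2.4\cdot37<N^4|\Delta|<2.4\,(256+37)<704 .
\]
Therefore $0<|2N^2\Delta|<1408/N^2<1$, a contradiction.
\end{proof}

\end{document}
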